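\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\sect}[1]{\bigskip\goodbreak\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\fin}{\hfill$\square$}

\begin{document}

\begin{center}
{\LARGE Hodge numbers at infinity and\\[2mm] the complement of a fiber}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

(1.1) As $t$ tends to infinity, the cohomology of the fiber $f^{-1}(t)$ of a
complex polynomial acquires a limit mixed Hodge structure (MHS), on which the
monodromy along a large circle acts. Garc\'{\i}a L\'opez and N\'emethi
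\cite[Theorem 3.1]{GN3} determined its equivariant Hodge numbers when the regular
fibers of $f$ have smooth projective closures. Their answer involves the
hypersurface at infinity, its singularities, and a cyclic covering branched along
it. This note gives a short proof of their whole theorem, restated below as (3.1).

We take one eigenvalue $\xi$ at a time, and we construct no fiber over
$t=\infty$. For $\xi\ne1$, we consider a rank one local system on the complement
of a regular fiber, and compare its cohomology with and without compact supports.
Computed along $f$, the difference is given by the $\xi$-part of the limit MHS.
Computed in projective space, where the boundary consists of two smooth
hypersurfaces, it gives the formulas of the theorem. The eigenvalue $1$ is handled
by the same comparison on the affine line, together with the Hodge--Riemann
relations.

(1.2) Let $f:\C^{n+1}\to\C$ be a polynomial of degree $d$, with $n\ge1$, and put
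$X^0_t=f^{-1}(t)$. For $|t|$ large, the spaces $H^n(X^0_t)$ form a variation of
MHS. It has a limit at $t=\infty$ \cite{SZ}, which in the language of \cite{Sa} is
$H^n(\psi_{1/t}f_*\Q)$. By \emph{monodromy} we always mean parallel transport in a
local system along a counterclockwise circle. For a large circle in the $t$-plane
this is the operator $M^\infty_f$ of \cite{GN3}. The logarithm of the unipotent
part of any monodromy is denoted by $N$; it has type $(-1,-1)$. A subscript $\xi$
denotes a generalized eigenspace.

(1.3) \emph{Definition} (\cite[(1.3)]{GN3}): This limit is the \emph{MHS at
infinity} of $f$. We write it as $H=\bigoplus_\xi H_\xi$.

(1.4) The proof in \cite{GN3} starts from exact sequences established in
\cite{GN1,GN2}. These require a normalized $d$-fold base change of the
degeneration, a lifting of the geometric monodromy, an invariant cycle theorem for
a singular total space, and the variation map of the Milnor fibration at infinity.
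The proof then uses the invariance of Hodge numbers in $\mu$-constant families, a
second base change, the Sebastiani--Thom theorem of \cite{SS}, and a case by case
count of spectral pairs. None of these is needed here, and no result of
\cite{GN1,GN2,GN3} is assumed. Saito's formalism, which enters \cite{GN3} through a
duality lemma, is used throughout to ensure that the usual sheaf-theoretic maps are
morphisms of MHS.

The statement for $\xi=1$ was later extended to all cohomologically tame
polynomials by Sabbah (\cite{Sab} and the appendix to \cite{MT}), and Dimca and
Saito \cite{DS2} gave three more proofs of that extension. Our argument for $\xi=1$
is a shortened form of their second proof. The use of the Hodge--Riemann relations
is in \cite[2.2]{DS2}, and the comparison of supports is in \cite[2.4]{DS2} and
\cite[Remark (iii) after 2.3]{DS1}. Since the total space of our pencil is smooth,
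we can do without the vanishing cycles at infinity, the relative monodromy
filtration and the inductive lemma \cite[2.3]{DS2}.

For the formulas with $\xi\neq1$ we know of no earlier proof other than that of
\cite{GN3}, but our ingredients have precedents. Jordan blocks at infinity are read
off from weights of global cohomology in \cite{DS1}. Twisted cohomology of a
hypersurface complement, and its localization at the bad points of the boundary,
belong to the theory of Alexander invariants \cite{Li,DN,LM}. The restrictions of
our local systems to the hyperplane at infinity, for $\xi^d=1$, appear in
\cite{GN2}.

Cohomology has complex coefficients unless a local system is indicated. We put
$e(r)=e^{2\pi ir}$, and write $[r]$ and $\{r\}$ for the integer and fractional
parts of $r$.

\sect{2. The pencil of fibers and exact sequences}

(2.1) Write $f=f_d+f_{d-1}+\cdots$ as a sum of forms, and let
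$\tilde f=f_d+z_0f_{d-1}+\cdots$ be its homogenization. The closure of $X^0_t$ in
$\PP^{n+1}$ is $X_t=\{\tilde f=tz_0^d\}$. It meets the hyperplane
$\PP^n=\{z_0=0\}$ in $X^\infty=\{f_d=0\}$. From now on $f$ is a
\emph{$(*)$-polynomial}, that is, $X_t$ is smooth for every regular value $t$ of
$f$. For $d=1$ all the spaces in (3.1) vanish, so let $d\ge2$. Adding a constant to
$f$ does not change $H$, so we assume that $0$ is a regular value, and we put
$X=\{\tilde f=0\}$.

Along $X^\infty$ the gradient of $\tilde f-tz_0^d$ with respect to $z$ is
$(f_{d-1},\operatorname{grad}f_d)$. This does not depend on $t$, so it never
vanishes. Hence the singular locus $\{\operatorname{grad}f_d=0\}$ of $X^\infty$
misses $\{f_{d-1}=0\}$, and consists of finitely many points $p_j$. It also follows
that
\[
\YY=\{([z],t)\in\PP^{n+1}\times\C:\ \tilde f(z)=tz_0^d\}
   =\C^{n+1}\sqcup\Delta,\qquad \Delta=X^\infty\times\C,
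\]
is smooth, and that the proper map $\pi:\YY\to\C$, $\pi([z],t)=t$, which extends
$f$, is a submersion along $\Delta$. The critical set of $\pi$ lies in finitely
many fibers. It is therefore a compact algebraic subset of $\C^{n+1}$, and so is
finite. By the classical theory of isolated critical points \cite{Mi}, $\YY$ is
obtained from $X$, up to homotopy, by attaching $(n+1)$-cells. In particular,
\emph{the restriction $H^n(\YY)\to H^n(X)$ is injective}.

(2.2) We list the general facts of Hodge theory that will be used.

(a) Complexes of algebraic mixed Hodge modules admit the functors
$\varphi_*,\varphi_!,\varphi^*,\varphi^!,\otimes$, duality and nearby cycles,
compatibly with the underlying derived functors on sheaves. The usual triangles and
the base change, projection and K\"unneth formulas hold, and passing to the limit
MHS is exact and commutes with duality \cite[\S\S2, 4]{Sa}. We extend scalars to
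$\C$ and allow direct summands. A local system with finite monodromy is regarded as
a variation of type $(0,0)$. With coefficients in such a system, $H^k_c$ has
weights $\le k$, and $H^k$ of a smooth variety has weights $\ge k$.

The functors $W_k$ and $\Gr^W_k$ are exact. The polynomial
$E=\sum h^{p,q}u^pv^q$ of a MHS is additive and multiplicative. We extend it to
complexes by taking the alternating sum over the cohomology.

(b) The limit of a polarizable variation of weight $n$ has as weight filtration the
monodromy filtration of $N$ centered at $n$ \cite[(6.16)]{Sch}. The Milnor fiber
$F$ of an isolated hypersurface singularity in $\C^n$ has reduced cohomology only
in degree $n-1$ \cite{Mi}. The weight filtration of
$\widetilde H^{n-1}(F)_\lambda$ is the monodromy filtration centered at $n-1$ if
$\lambda\ne1$, and at $n$ if $\lambda=1$ \cite{St}. All monodromy eigenvalues that
occur below are roots of unity.

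(c) For a root of unity $\mu$, let $\LL_\mu$ be the rank one local system on $\C^*$
with monodromy $\mu^{-1}$. If $\mu^m=1$, it is the summand of the direct image of
$\C$ under $s\mapsto s^m$ on which pull-back by $s\mapsto e(1/m)s$ acts as $\mu$.
For $\mu\ne1$ we have $H^*(\C^*,\LL_\mu)=H^*_c(\C^*,\LL_\mu)=0$.

Let $\varphi$ be a regular function on a variety, $x$ a zero of $\varphi$, $\kappa$
the inclusion of $\{\varphi\ne0\}$, and $K$ a complex on this open set. Put
$\Psi^k=H^k(\psi_\varphi K)_x$. Then the Wang sequence
\[
0\to(\Psi^{k-1}_\mu/N\Psi^{k-1}_\mu)(-1)\to
H^k\bigl(\kappa_*(K\otimes\varphi^*\LL_\mu)\bigr)_x\to
\Ker(N|\Psi^k_\mu)\to0
\tag{2.3}
\]
is an exact sequence of MHS, the surjection being restriction to the nearby fiber.
For $\mu=1$ this is \cite[2.24]{Sa} (see also \cite[(1.4.3)]{DS1}). The general
case follows because $\psi_{\varphi,1}(K\otimes\varphi^*\LL_\mu)=
\psi_{\varphi,\mu}K$: both sides are the same Galois summand of the unipotent
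nearby cycles after the base change $\varphi=s^m$. From (2.3) we get
\[
E\bigl((\kappa_*(K\otimes\varphi^*\LL_\mu))_x\bigr)
=(1-uv)\sum_k(-1)^kE(\Psi^k_\mu).
\tag{2.4}
\]

For a root of unity $\xi\ne1$ we now set
\[
U=\{f\ne0\}=\PP^{n+1}-(X\cup\PP^n),\qquad L=f^*\LL_\xi .
\]
Since $f=\tilde f/z_0^d$, the monodromy of $L$ is $\xi^{-1}$ around $X$ and $\xi^d$
around $\PP^n$.

(2.5) \textbf{Proposition:} {\itshape For $\xi\ne1$, the weight filtration of
$H_\xi$ is the monodromy filtration centered at $n$. There is an exact sequence of
MHS
\[
\cdots\to H^k_c(U,L)\to H^k(U,L)\to C^k\to H^{k+1}_c(U,L)\to\cdots
\]
with $C^n=\Ker(N|H_\xi)$, $C^{n+1}=(H_\xi/NH_\xi)(-1)$, and $C^k=0$ for all other
$k$.}

\textsl{Proof:} The kernel and cokernel of $H^n_c(X^0_t)\to H^n(X_t)$ are
subquotients of $H^*(X^\infty)$, so they have trivial monodromy. The same then
holds for the dual map $H^n(X_t)\to H^n(X^0_t)$. Thus $H_\xi$ is the $\xi$-part of
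the limit of $H^n(X_t)$, and (2.2.b) gives the first claim. For $k\ne n$ the
monodromy of $H^k(X_t)$ is trivial, by the Lefschetz theorem and duality.

We have $\pi^{-1}(\C^*)=U\sqcup(X^\infty\times\C^*)$, and
$H^*_c(X^\infty\times\C^*,\pi^*\LL_{\xi^{\pm1}})=0$ by the K\"unneth formula. So
replacing $U$ by $\pi^{-1}(\C^*)$ does not change $H^*_c(U,L)$. By Poincar\'e
duality on the smooth variety $\pi^{-1}(\C^*)$, it does not change $H^*(U,L)$
either. Hence $R\Gamma_c(U,L)\to R\Gamma(U,L)$ is identified with
\[
R\Gamma_c(\C^*,\pi_*\C\otimes\LL_\xi)\longrightarrow
R\Gamma(\C^*,\pi_*\C\otimes\LL_\xi).
\]
The cone of this map is the sum of the stalks at $0$ and $\infty$ of the direct
image of $\pi_*\C\otimes\LL_\xi$ in $\PP^1$. Apply (2.3) at both points. The stalk
at $0$ vanishes, because $\pi$ is smooth over $0$ and $\xi\ne1$. The stalk at
$\infty$ has cohomology $C^k$, by the first paragraph. (Passing to the coordinate
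$1/t$ inverts both monodromies, so it is still $H_\xi$ that appears.)\fin

\sect{3. The Hodge numbers at infinity of a $(*)$-polynomial}

For a projective hypersurface $Y\subset\PP^m$ put
$P^k(Y)=\Coker(H^k(\PP^m)\to H^k(Y))$. Let $X'_0=\{w^d=f_d\}$ be the cyclic
covering of $\PP^n$ branched along $X^\infty$. Eigenspaces in its cohomology refer
to pull-back by $w\mapsto e(1/d)w$. Let $F_j$ be the Milnor fiber of
$(X^\infty,p_j)$.

Suppose that the weight filtration of a MHS $M$ is the monodromy filtration of $N$
centered at $c$. For $p+q=c+r\ge c$, let $p^{p,q}(M)$ be the dimension of the
$(p,q)$-part of the primitive space $\Ker(N^{r+1}|\Gr^W_{c+r}M)$. By the primitive
decomposition,
\[
p^{p,q}(M)=h^{p,q}(M/NM)=h^{c-q,c-p}(\Ker N)=h^{p,q}(M)-h^{p+1,q+1}(M).
\tag{P}
\]
We write $p^{p,q}_\xi(f)=p^{p,q}(H_\xi)$ and
$p^{p,q}_\lambda(X^\infty,p_j)=p^{p,q}(\widetilde H^{n-1}(F_j)_\lambda)$.

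(3.1) \textbf{Theorem} (Garc\'{\i}a L\'opez--N\'emethi): {\itshape Let $f$ be a
$(*)$-polynomial.

a) On $H_1$ the weight filtration is the monodromy filtration centered at $n+1$,
and for $p+q\ge n+1$
\[
p^{p,q}_1(f)=h^{n-q,n-p}(P^{n-1}(X^\infty)).
\]
b) On $H_\xi$, $\xi\ne1$, it is the monodromy filtration centered at $n$, and for
$p+q\ge n$ the following formulas hold.

\quad i) For $\xi^d=1$,
\[
p^{p,q}_\xi(f)=h^{n-q,n-p}(P^n(X'_0)_\xi).
\]
\quad ii) For $\xi^d\ne1$, write $\xi=e(-\beta)$ with $0<\beta<1$, and let
$\gamma=\{(d-1)\beta\}$. Put $\delta=0$ if $\gamma=0$, and $\delta=1$ otherwise.
Then
\[
p^{p,q}_\xi(f)=\sum_j
p^{\,p-[\beta+\gamma],\ q-\delta+[\beta+\gamma]}_{\xi^{1-d}}(X^\infty,p_j).
\]}

(3.2) \emph{Remark:} For $\gamma\ne0$, the shift
$([\beta+\gamma],1-[\beta+\gamma])$ will appear as the Hodge type of a
one-dimensional space, the $H^1$ of a rank one local system on $\C-\{0,1\}$. This
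is the classical Hodge structure of Euler's beta integral (cf.\ \cite[\S2]{DM}),
which also underlies the shifts in Sebastiani--Thom formulas.

\textsl{Proof of theorem 3.1:} The first assertion of b) is in (2.5). If $\xi$ is
not a root of unity, both sides of ii) vanish. Three cases remain.

\medskip
\textbf{Case $\xi=1$.}

For a regular value $t$, let $I_t$ be the kernel of $H^n(X_t)\to H^n(X^\infty)$,
that is, the image of $H^n_c(X^0_t)$. The hyperplane class vanishes on $X^0_t$, so
its cup product with $I_t$ is zero. Thus $I_t$ is a Hodge substructure of the
Lefschetz-primitive cohomology. By the Hodge--Riemann relations it is polarized by
the intersection form, and $I_t\cap I_t^\perp=0$.

(3.3) \textbf{Lemma:} \emph{The restriction $H^n(\YY)\to H^n(\Delta)$ is
bijective.}

\textsl{Proof:} Let $a\in H^n(\YY)$. Since $H^n(\C^{n+1})=0$, the class $a|_X$
vanishes on $f^{-1}(0)$, so it lies in $I_0^\perp$. If $a|_\Delta=0$, it also lies
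in $I_0$. Then $a|_X=0$, and $a=0$ by (2.1). This proves injectivity.

Next, $H^{n-1}(\YY)\to H^{n-1}(\C^{n+1})$ is onto, so $H^n_\Delta(\YY)$ injects
into $H^n(\YY)$. As $\YY$ is smooth, $H^n_\Delta(\YY)$ is dual to
$H^{n+2}_c(\Delta)\simeq H^n(X^\infty)\simeq H^n(\Delta)$. Hence
$\dim H^n(\YY)\ge\dim H^n(\Delta)$.\fin

Let $A$ be the eigenvalue $1$ part of the limit of
$H^n_c(X^0_t)=H^n(X_t,X^\infty)$, and let $I$ be that of the limit of $I_t$. The
sequence of the pair $(X_t,X^\infty)$ and the Lefschetz theorem give an exact
sequence of MHS
\[
0\to P^{n-1}(X^\infty)\to A\to I\to0 .
\tag{3.4}
\]
Take $K=f_!\C$. Then $H^k(\C,K)=H^k(\YY,\Delta)$, while
$H^k_c(\C,K)=H^k_c(\C^{n+1})$ vanishes for $k\le n+2$. So for $k=n,n+1$ the group
$H^k(\YY,\Delta)$ is the middle term of (2.3) at the point $\infty$, with $\mu=1$.
We obtain morphisms of MHS
\begin{gather*}
H^{n-1}(\Delta)\twoheadrightarrow H^n(\YY,\Delta)\twoheadrightarrow\Ker(N|A),\\
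(A/NA)(-1)\hookrightarrow H^{n+1}(\YY,\Delta)\hookrightarrow H^{n+1}(\YY),
\end{gather*}
where the first map is onto and the last is injective by (3.3). The upper line says
that $\Ker(N|A)$ is the subspace $P^{n-1}(X^\infty)$ in (3.4). Thus $N$ induces an
isomorphism $I\to NA$ of type $(-1,-1)$. Since $\YY$ is smooth, the lower line
shows that $A/NA$ has weights $\ge n-1$.

For $r\ge1$, the map $N^r$ on $\Gr^W_{n-1+r}A$ is the composition
\[
\Gr^W_{n-1+r}A\longrightarrow\Gr^W_{n-1+r}I
\xrightarrow{\ N^{r-1}\ }\Gr^W_{n+1-r}I\xrightarrow{\ N\ }\Gr^W_{n-1-r}A .
\]
The first arrow is bijective because $P^{n-1}(X^\infty)$ has weights $\le n-1$, the
second by (2.2.b), and the third by what was just proved. So the weight filtration
of $A$ is the monodromy filtration centered at $n-1$.

By Poincar\'e duality $H_1=A^\vee(-n)$, with $N$ transposed up to sign. Hence the
weight filtration of $H_1$ is the monodromy filtration centered at $n+1$, and
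$H_1/NH_1=P^{n-1}(X^\infty)^\vee(-n)$. Now (P) and the Hodge symmetry of
$P^{n-1}(X^\infty)$ give a).

\medskip
\textbf{Case $\xi^d=1$, $\xi\ne1$.}

Put $V=\PP^{n+1}-X$ and $V_\infty=V-U=\PP^n-X^\infty$. The covering
$\{w^d=\tilde f\}$ of $\PP^{n+1}$ is unramified over $V$. Over $U$ it is the
pull-back by $f$ of $s\mapsto s^d$, and over $\PP^n$ it is $X'_0$. Its
$\xi$-eigensheaf therefore extends $L$ to $V$. Since the Galois group acts
trivially on $X^\infty$ and on the cohomology of projective space,
\[
H^n_c(V_\infty,L)=H^n_c(X'_0-X^\infty)_\xi=P^n(X'_0)_\xi .
\]
The monodromy of $L$ around the smooth divisor $X$ is non-trivial, so
$H^k_c(V,L)=H^k(V,L)$. This group is thus pure of weight $k$. As $V$ is smooth and
affine, it vanishes for $k\ne n+1$. The smooth divisor $V_\infty\subset V$ then
gives exact sequences
\begin{gather*}
0\to H^n(U,L)\to H^{n-1}(V_\infty,L)(-1),\\
0\to H^n_c(V_\infty,L)\to H^{n+1}_c(U,L)\to H^{n+1}_c(V,L).
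\end{gather*}
By the first, $H^n(U,L)$ has weights $\ge n+1$. So does $H^{n+1}(U,L)$, whereas
$\Ker(N|H_\xi)$ has weights $\le n$. Applying $W_n$ to (2.5) and to the second
sequence, we find
\[
\Ker(N|H_\xi)\simeq W_nH^{n+1}_c(U,L)\simeq H^n_c(V_\infty,L)=P^n(X'_0)_\xi .
\]
By (P), this proves b.i).

\medskip
\textbf{Case $\xi^d\ne1$.}

Let $\iota:U\to\PP^{n+1}$ be the inclusion. Away from the points $p_j$, the divisor
$X\cup\PP^n$ has normal crossings, and $L$ has non-trivial monodromy around each
branch. So the stalks of $\iota_*L$ vanish at all points of this divisor except the
$p_j$, and the cone of $R\Gamma_c(U,L)\to R\Gamma(U,L)$ is
$\bigoplus_j(\iota_*L)_{p_j}$. Comparing with (2.5) gives
\[
(-1)^n(1-uv)\,E(H_\xi)=\sum_jE\bigl((\iota_*L)_{p_j}\bigr).
\tag{3.5}
\]
Put $\lambda=\xi^{1-d}=e(\gamma)$ and $b=[\beta+\gamma]$.

(3.6) \textbf{Lemma:}\quad
$E\bigl((\iota_*L)_{p_j}\bigr)=(-1)^n(1-uv)\,u^bv^{\delta-b}\,
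E(\widetilde H^{n-1}(F_j)_\lambda)$.

\textsl{Proof:} In affine coordinates $(y,z_0)\in\C^n\times\C$ centered at $p_j$,
write $\tilde f=g(y)-z_0\theta(y,z_0)$. Here $g$ is an equation of $X^\infty$, and
$\theta(0)\ne0$ because $X$ is smooth and $dg(0)=0$. So $y$ and $z=z_0\theta$ are
\'etale coordinates at $p_j$, and
\[
f=\theta^d\,(g(y)-z)\,z^{-d}.
\]
The unit $\theta^d$ only tensors the stalk with a line of type $(0,0)$. We may
therefore replace $U$, $L$ and $p_j$ by
\[
\Omega=\{(y,z)\in\C^n\times\C:\ z\ne0,\ z\ne g(y)\},\qquad
L=(g-z)^*\LL_\xi\otimes z^*\LL_{\xi^{-d}}
\]
and the origin. Let $\rho:\Omega\to\C^n$ be the projection, and let $G=\rho_*L$. If
$B$ is a ball around $0$ on which $|g|<\eta/2$, the inclusion of
$\Omega\cap(B\times\{|z|<\eta\})$ in $\rho^{-1}(B)$ is a homotopy equivalence, by
radial shrinking in $z$. Hence restriction is an isomorphism from $G_0$ to the
stalk we want.

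Let $i$ and $\kappa$ be the inclusions of $\{g=0\}$ and $\{g\ne0\}$ in $\C^n$. We
compute the two ends of the triangle $i_*i^!G\to G\to\kappa_*\kappa^*G$.

Over $\{g\ne0\}$, the substitution $z=g(y)s$ identifies $\Omega$ with
$\{g\ne0\}\times(\C-\{0,1\})$, and $L$ with $g^*\LL_\lambda\boxtimes\Lambda$, where
$\Lambda=(1-s)^*\LL_\xi\otimes s^*\LL_{\xi^{-d}}$. Since $\Lambda$ is non-trivial
and $\chi(\C-\{0,1\})=-1$, its only cohomology is the line
$J=H^1(\C-\{0,1\},\Lambda)$.

Over $\{g=0\}$, the space $\Omega$ is $\{g=0\}\times\C^*$, and $L$ is the pull-back
of $\LL_\lambda$. As $\rho$ is smooth and $L$ is a local system, the
$!$-restriction of $L$ to this subset is $i^!\C\boxtimes\LL_\lambda$.

Base change and the K\"unneth formula now give
\[
\kappa^*G=g^*\LL_\lambda\otimes J[-1],\qquad
i^!G=i^!\C\otimes R\Gamma(\C^*,\LL_\lambda).
\]
Put $Q=E((\kappa_*g^*\LL_\lambda)_0)$ and
$S=E(\widetilde H^{n-1}(F_j)_\lambda)$.

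\emph{Suppose $\lambda\ne1$}, so that $\delta=1$. Then $i^!G=0$, and (2.4) gives
\[
E(G_0)=-E(J)\,Q=(-1)^n(1-uv)\,E(J)\,S .
\]
All three local monodromies of $\Lambda$ are non-trivial. So $J$ coincides with the
cohomology with compact supports, and is pure of weight $1$. The canonical
extension $\overline\Lambda$ to $\PP^1$ has residues $\{\beta+\gamma\}$, $1-\beta$,
$1-\gamma$ at $0,1,\infty$. Their sum is $2-b$, so $\overline\Lambda=\OO(b-2)$, and
\[
F^1J=H^0\bigl(\PP^1,\Omega^1_{\PP^1}(\log\{0,1,\infty\})
\otimes\overline\Lambda\bigr)=H^0(\PP^1,\OO(b-1))
\]
has dimension $b$. Thus $E(J)=u^bv^{1-b}$, as required.

\emph{Suppose $\lambda=1$}, so that $b=\delta=0$. Then $\Lambda$ extends to a
non-trivial, hence acyclic, local system on $\PP^1-\{0,1\}$, and the residue at
$\infty$ gives $J\simeq\C(-1)$. The triangle $i_*i^!\C\to\C\to\kappa_*\C$ gives
$E((i^!\C)_0)=1-Q$, and (2.4) gives $Q=(1-uv)(1+(-1)^{n-1}S)$. Therefore
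\[
E(G_0)=-uv\,Q+(1-uv)(1-Q)=(1-uv)-Q=(-1)^n(1-uv)\,S .
\]
This proves the lemma.\fin

Substituting (3.6) in (3.5) and cancelling $(-1)^n(1-uv)$, we obtain
\[
E(H_\xi)=u^bv^{\delta-b}\sum_jE(\widetilde H^{n-1}(F_j)_\lambda).
\]
The monomial raises weights by $\delta$. The weight filtrations are monodromy
filtrations, centered at $n$ on the left and at $n-\delta$ on the right. So the
last expression in (P) turns this identity into b.ii), and the theorem is
proved.\fin

\sect{4. Examples}

We check the conventions on two examples of \cite[\S7]{GN3}. In both, the numbers
agree with those found there.

(4.1) Let $f=x^2y^2+(x+y)^3$. Then $X^\infty$ consists of two double points, so
$p^{1,1}_1(f)=1$. The curve $X'_0$ is the union of the conics $w^2=\pm xy$. They
meet in two points and are exchanged by the Galois generator, so
$p^{1,1}_{-1}(f)=1$. Each double point has one vanishing class, of type $(0,0)$ and
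with $\gamma=1/2$. The corresponding values of $\beta$ with $\xi^4\ne1$ are $1/6$
and $5/6$, for which $b=0$ and $b=1$. Hence
$p^{0,1}_{e(-1/6)}(f)=p^{1,0}_{e(-5/6)}(f)=2$.

(4.2) Let $X^\infty$ be a plane sextic whose singularities are six cusps. A cusp
has a class of type $(1,0)$ with $\gamma=1/6$, and one of type $(0,1)$ with
$\gamma=5/6$. For $\xi^6\neq1$, the first gives $30\beta\in\{1,7,13,19\}$ and
$b=0$. The second gives $30\beta\in\{11,17,23,29\}$ and $b=1$. For each of these
eight eigenvalues, $H_\xi$ has dimension $6$ and type $(1,1)$.

\end{document}
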